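\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{Silent Semi-Rings in Leaky Integrate-and-Fire Neural Networks:\\
Rigorous Results for Reflecting Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that a ring of identical Leaky Integrate-and-Fire (LIF) elements with attractive, reflecting connectivity can split into a firing half and a half that rests just below threshold. We prove that such states exist and determine their structure. For the threshold $u_{\rm th}=0.98$ used in the simulations, every coupling strength $0.3\le\sigma\le0.4$ and every coupling range $r\le0.3$, the continuum limit has a stationary state with one entire semi-ring silent and a single active arc. The mean phase velocity varies along the arc, and for $r\le1/4$ it has two maxima separated by a dip. Large finite networks prepared in this state follow it over any given time interval. If $\epsilon$ is the relative gap between drive and threshold, the onset of such states lies at $\sigma=(2+o(1))\,\epsilon\ln(1/\epsilon)$ as $\epsilon\to0$. For strong coupling we describe the finite network for all times. From random initial conditions it converges, with probability tending to one, to a stable periodic orbit in which an explicit arc of relative length about $(1-3r)/2$ fires. Either one semi-ring never fires or the two take turns, and an explicit criterion on $r$ decides which.
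\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Networks of identical oscillators can divide into regions of different behavior. The best known examples are chimera states, in which coherence and incoherence coexist \cite{kuramoto,abrams}. Their relatives in spiking networks are bump states, in which firing neurons coexist with silent ones. Patterns that single out one half of a network are of special interest as caricatures of unihemispheric sleep \cite{rattenborg}.

Tsigkri-DeSmedt, Hizanidis, Sch\"oll, H\"ovel and Provata \cite{source} found such a pattern in a ring of LIF elements, each coupled diffusively to a neighborhood of its mirror image. In their simulations, for coupling strengths above about $0.3$, firing retreats to one semi-ring and the other stays near the threshold. The mean phase velocity on the active side is not constant and develops a central depression. The active region narrows as the coupling range grows, and at $\sigma=0.4$ the splitting is lost at a range between $0.30$ and $0.35$.

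Later numerical work treated combined nonlocal and diagonal links \cite{diagonal} and multiplex rings \cite{multiplex}. The closest analytical work is by Provata, Hizanidis, Anesiadis and Omel'chenko \cite{provata}, who derived a self-consistency equation for stationary bumps of this model on a torus with nonlocal coupling. We use the same stationary ansatz. Bumps and waves have also been analyzed for synaptically coupled LIF neurons \cite{avitabile} and for quadratic integrate-and-fire rings with gap junctions \cite{laing}. For pairs of cells and for global coupling, it is known that a reset transmitted through a gap junction acts like inhibition \cite{chow,lewis}. To our knowledge there is no proof that a reflecting ring has a state with a silent half, no formula for its onset, and no result on stability.

The present study addresses these three questions without using simulations. Section \ref{sec:model} introduces the model. Section \ref{sec:moderate} constructs the split state in a parameter region that includes the working point $\sigma=0.4$ of Ref.~\cite{source}. It then locates the onset and shows that large finite networks follow the state. Section \ref{sec:strong} finds the attractors that a strongly coupled finite network reaches from random initial conditions. The last section summarizes the results and states what remains open.

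\section{Leaky Integrate-and-Fire model with reflecting coupling}
\label{sec:model}

Take an even number $N$ of elements, with indices modulo $N$. We call $i$ and $j$ neighbors if $i+j\in\{-R,\dots,R\}$ modulo $N$, where $R\ge1$. Each element has $D=2R+1\le N$ neighbors. Put $W_{ij}=1/D$ for neighbors and $W_{ij}=0$ otherwise. The potentials obey
\begin{equation}
\dot u_i=\mu-u_i+\sigma\sum_jW_{ij}(u_j-u_i),
\label{eq:u}
\end{equation}
with $\sigma>0$, and $u_i$ is reset to $u_0$ when it reaches $u_{\rm th}\in(u_0,\mu)$. This is the reflecting model of Ref.~\cite{source} without refractory period. Other ways of counting the ends of the coupling window shift $R$ by one or rescale $\sigma$ by $1+O(1/R)$. The coupling range is $r=R/N$.

We use the variables
\[
v_i=\frac{\mu-u_i}{\mu-u_0},\qquad
\epsilon=\frac{\mu-u_{\rm th}}{\mu-u_0},\qquad
c=1-\epsilon,\qquad a=\frac{\sigma}{1+\sigma},\qquad \ell=\ln\frac1\epsilon .
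\]
The working parameters $\mu=1$, $u_0=0$, $u_{\rm th}=0.98$ of Ref.~\cite{source} give $\epsilon=0.02$. Equation (\ref{eq:u}) becomes
\begin{equation}
\dot v_i=(1+\sigma)(h_i-v_i),\qquad h=aWv,
\label{eq:v}
\end{equation}
and an element fires when $v_i$ falls to $\epsilon$, after which $v_i=1$. The set $(\epsilon,1]^N$ is invariant. Since $h_i\ge0$, two spikes of one element are at least $\ell/(1+\sigma)$ apart, so solutions exist for all times. The dynamics commutes with the reflection $\rho:i\mapsto-i$ and the half turn $\tau:i\mapsto i+N/2$.

\section{Effects of moderate coupling}
\label{sec:moderate}

In the proofs of this section, time is measured in units of $1/(1+\sigma)$, so that $\dot v_i=h_i-v_i$. Mean phase velocities are given in the original units.

Consider first an element with constant input $h=\epsilon-z$. If $z\le0$, it is silent and relaxes to $v=h$. If $z>0$, it fires with period $\ln(1+c/z)$, and its mean phase velocity is
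\begin{equation}
\omega=\frac{2\pi(1+\sigma)}{\ln(1+c/z)} .
\label{eq:omega}
\end{equation}
In both cases the time average of $v-\epsilon$ is $\psi(z)$, where
\[
\psi(z)=\frac{c}{\ln(1+c/z)}-z\quad(z>0),\qquad \psi(z)=-z\quad(z\le0).
\]
The function $\psi$ is continuous. For $z>0$ it equals $\int_0^1z^{1-s}(z+c)^s\,ds-z$. It is therefore concave and positive on $(0,\infty)$, and hence nondecreasing there.

In the continuum limit we place element $i$ at $y=i/(rN)$. The ring then has length $2\Lambda$, with $\Lambda=1/(2r)$, and the semi-rings are $[0,\Lambda]$ and $[-\Lambda,0]$. In a stationary state the firing elements have uniformly distributed phases, and the input is constant in time \cite{kuramoto,provata}. The local average $w(y)$ of $v-\epsilon$ then solves
\begin{equation}
w=\psi(z),\qquad z(y)=\frac a2\,[Q-J(y)],\qquad
J(y)=\int_{-y-1}^{-y+1}w(s)\,ds,\qquad Q=\frac{2\epsilon}{\sigma}.
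\label{eq:sc}
\end{equation}
Section \ref{sec:size} justifies this equation from the finite network.

\subsection{Splitting of the ring}

Define
\[
z_0=\frac{aQ}{2}=\frac{\epsilon}{1+\sigma},\qquad m=\psi(z_0),\qquad b=am-z_0=a(m+\epsilon)-\epsilon .
\]

\begin{theorem}
\label{th:split}
Let $0<\zeta\le z_0$ be such that $g=\psi(\zeta)>b$, and put $\delta=2\zeta/[a(g-b)]$. Assume that
\begin{equation}
\text{\rm(a)}\ \ a^2(m+\epsilon)+2\zeta\le\epsilon,\qquad
\text{\rm(b)}\ \ g\Big(1-\frac\delta2\Big)>Q,\qquad
\text{\rm(c)}\ \ g\Big(\Lambda-\frac32\Big)\ge\frac{am}{4}.
\label{eq:cond}
\end{equation}
Then Eq.~(\ref{eq:sc}) has a continuous solution, symmetric under $y\mapsto\Lambda-y$, with the following properties.

(i) The firing elements form a single arc $(y_e,\Lambda-y_e)$, where
\[
0<y_*:=\frac{g(1-\delta/2)-Q}{g+m}\le y_e<\frac12 .
\]
The function $z$ has simple zeros at the two ends, and $-b\le z<0$ outside the closed arc. In particular the closed semi-ring $[-\Lambda,0]$ is silent.

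(ii) The mean phase velocity is continuous and rises strictly from zero on $[y_e,\frac12]$. On $[\frac12,\Lambda-\frac12]$ it is at least the value of Eq.~(\ref{eq:omega}) at $z=\zeta$.

(iii) If $r\le1/4$, the mean phase velocity has two local maxima, placed symmetrically in the arc, and takes smaller values between them.
\end{theorem}

The use of Schauder's theorem to construct bumps goes back to neural field theory \cite{kishimoto}. Here the interaction is inhibitory, and $\psi$ is not monotone and has infinite slope at $z=0^+$. We therefore impose the splitting by a truncation and then show that the truncation has no effect.

\begin{proof}
Put $\eta=2\zeta/a=\delta(g-b)$. Condition (a) is equivalent to
\begin{equation}
2b+2\eta\le Q .
\label{eq:a}
\end{equation}
By (b), $m\ge g>Q$, so $0<b<m$. Also $g-b>Q-2b\ge2\eta$, so $\delta<1/2$. By (c), $\Lambda>3/2$. We call $[\frac12,\Lambda-\frac12]$ the core.

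Let $\mathcal C$ be the set of $w\in L^2$ on the ring such that $w(\Lambda-y)=w(y)$, $0\le w\le m$, $w\le b$ on $(-\Lambda,0)$, and $w\ge g$ on the core. This set is nonempty, closed and convex. For $w\in\mathcal C$, the function $z$ of Eq.~(\ref{eq:sc}) has the same symmetry, satisfies $-b\le z\le z_0$, and obeys
\begin{equation}
z'(y)=\frac a2\,[w(1-y)-w(-1-y)],\qquad |z'|\le\frac{am}2,
\label{eq:zprime}
\end{equation}
almost everywhere. Define
\[
\mathcal Tw=
\begin{cases}
\max\{\psi(z),g\}&\text{on the core},\\
\psi(z)&\text{on the rest of }[0,\Lambda],\\
\max\{-z,0\}&\text{on }(-\Lambda,0).
\end{cases}
\]
The map $\mathcal T$ is continuous and sends $\mathcal C$ into itself. Its image is relatively compact, because the functions $z$ are uniformly bounded and uniformly Lipschitz. Schauder's theorem gives a fixed point $w=\mathcal Tw$. We show in five steps that $w=\psi(z)$ everywhere.

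\emph{Step 1: monotonicity near the axis.} For $0<y<\frac12$, the point $1-y$ lies in the core and $-1-y$ lies in $(-\Lambda,0)$. Equation (\ref{eq:zprime}) gives
\begin{equation}
z'\ge\frac a2(g-b)=\frac\zeta\delta\qquad\text{on }(0,\tfrac12).
\label{eq:slope}
\end{equation}

\emph{Step 2: $z(\frac12)\ge\zeta$.} Suppose not. By Eq.~(\ref{eq:slope}), $z\le0$ on $[0,\frac12-\delta]$, so $w\le b$ there. On $[\frac12-\delta,\frac12)$ we have $z<\zeta$, so $w\le g$. Using Eq.~(\ref{eq:a}),
\[
J(\tfrac12)=\int_{-3/2}^{1/2}w\le2b+\delta(g-b)=2b+\eta\le Q-\eta .
\]
This means $z(\frac12)\ge\zeta$, a contradiction.

\emph{Step 3: $z\ge\zeta$ on the core.} By symmetry it suffices to take $\frac12\le y\le\Lambda/2$. If $w\le b$ throughout the window $[-y-1,1-y]$, then $J(y)\le2b$, and $z(y)\ge2\zeta$ by Eq.~(\ref{eq:a}). This covers $y\ge1$, for which the window lies in $[-\Lambda,0]$.

Now let $y<1$. The window consists of a part of $(-\Lambda,0)$, the interval $[0,1-y]$, and possibly $[-y-1,-\Lambda]$. The symmetry maps the last piece onto $[0,y+1-\Lambda]\subset[0,1-y]$. By Steps 1 and 2, $\max\{w,b\}$ is nondecreasing on $[0,\frac12]$. Hence
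\begin{equation}
w\le\max\{w(1-y),b\}\quad\text{on }[-y-1,1-y].
\label{eq:window}
\end{equation}
If $w(1-y)\le b$, we are in the case already treated. Otherwise $w(1-s)>b$ for all $s\in[\frac12,y]$. Equations (\ref{eq:zprime}) and (\ref{eq:window}) then give $z'(s)\ge0$ on this interval, so $z(y)\ge z(\frac12)\ge\zeta$. Thus $w=\psi(z)$ on all of $[0,\Lambda]$.

\emph{Step 4: the axis is silent.} Let $y_e$ be the least $y\in[0,\frac12]$ with $z(y)\ge0$. Then $y_e<\frac12$. Steps 1 and 3 give $z(y)\ge\zeta\min\{1,(y-y_e)/\delta\}$ on $[y_e,1]$. Since $\psi$ is concave, $w(y)\ge g\min\{1,(y-y_e)/\delta\}$ there. On the other hand, $J(y_e)\le Q$ and $|J'|\le m$. Therefore
\[
g\Big(1-y_e-\frac\delta2\Big)\le\int_0^1w\le J(0)\le Q+my_e .
\]
This gives $y_e\ge y_*>0$. In particular $z(0)<0$, that is, $J(0)>Q$.

\emph{Step 5: the whole semi-ring is silent.} By symmetry it suffices to exclude $z(-x)\ge0$ for $0\le x\le\Lambda/2$. Suppose this holds, so that $J(-x)=\int_{x-1}^{x+1}w\le Q$. If $x\ge1$, then $[x-\frac12,x+\frac12]$ lies in the core and $J(-x)\ge g>Q$, a contradiction. If $x<1$, write
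\[
J(-x)-J(0)=\int_1^{1+x}w-\int_{-1}^{x-1}w .
\]
The first integral is at least $g\min\{x,\Lambda-\frac32\}$. The second is at most $bx$. It is also at most $am/4$, because $z(-x)\ge0$ and Eq.~(\ref{eq:zprime}) imply $w(-s)\le\frac{am}2|s-x|$ for $0<s<1$. Since $g>b$ and (c) holds, we obtain $J(-x)\ge J(0)>Q$, again a contradiction.

Thus $z<0$ and $w=-z=\psi(z)$ on $[-\Lambda,0]$. So $w$ solves Eq.~(\ref{eq:sc}), it is continuous, and $z$ is continuously differentiable. Since $\omega$ increases strictly with $z>0$, statements (i) and (ii) follow from the steps above.

For (iii), let $\Lambda\ge2$. Then $w(y_e)=0$ and $y_e-2\in(-\Lambda,0)$, so
\[
z'(1-y_e)=-\frac a2\,w(y_e-2)<0 .
\]
As $z'(\frac12)>0$, the maximum of $z$ on $[\frac12,1-y_e]$ is interior and exceeds $z(1-y_e)$. Because $1-y_e<\Lambda/2$, the symmetry supplies a second, distinct maximum.
\end{proof}

The fraction of active elements is $A=\frac12-2ry_e$, and so
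\begin{equation}
\tfrac12-r<A\le\tfrac12-2y_*r .
\label{eq:A}
\end{equation}
Here $y_*$ does not depend on $r$. The active domain thus falls short of a semi-ring by an amount of order $r$, in line with the narrowing reported in Ref.~\cite{source}. The proof also explains the dip. Beyond $y=1-y_e$ an element has no firing neighbors. The inhibition relayed through the silent side is still growing at that point, so the velocity falls.

\subsection{Variation of the coupling strength}

\begin{corollary}
\label{cor:range}
The hypotheses of Theorem \ref{th:split} hold in each of the following cases.

(i) $\epsilon=0.02$, $0.3\le\sigma\le0.4$ and $0<r\le0.3$.

(ii) $r<1/3$ and $0<\gamma<1$ are fixed, $\epsilon$ is small enough, and $(2+\gamma)\epsilon\ell\le\sigma\le(1-\gamma)\sqrt{\epsilon\ell}$.
\end{corollary}

\begin{proof}
(i) We have $m\le\psi(0.02/1.3)<0.22$. Direct substitution gives the following bounds.
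\begin{center}
\begin{tabular}{c|ccccccc}
$\sigma$&$\zeta$&$g$&$b$&$\delta$&$a^2(m+\epsilon)+2\zeta$&$g(1-\delta/2)$&$Q$\\ \hline
$[0.30,0.36]$&$0.0015$&$>0.149$&$<0.0436$&$<0.124$&$<0.01982$&$>0.139$&$<0.134$\\
$[0.36,0.40]$&$0.0002$&$>0.115$&$<0.0486$&$<0.023$&$<0.019992$&$>0.113$&$<0.112$
\end{tabular}
\end{center}
This verifies (a) and (b). For (c), $g(\Lambda-\frac32)\ge g/6>0.019$, while $am/4<0.016$.

(ii) Take $\zeta=\epsilon/\ell$. Uniformly in $\sigma$, both $m$ and $g$ equal $(1+o(1))/\ell$, and $a\to0$. Hence $b=o(g)$ and (c) holds. Next, $a^2(m+\epsilon)\le(1-\gamma)^2(1+o(1))\epsilon$, which gives (a). Finally, $Q\le2/[(2+\gamma)\ell]$ and $2\zeta/a=(1+\sigma)Q/\ell$. So $\delta\to0$ and (b) holds.
\end{proof}

Case (i) includes the ranges $r=0.01$, $0.1$, $0.2$ and $0.3$, at which Ref.~\cite{source} reports the splitting for $\sigma=0.4$. In this case every silent potential lies within $b<0.05$ of $u_{\rm th}$.

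The converse bound below needs no stationarity and no large $N$.

\begin{proposition}
\label{prop:onset}
Suppose that along some trajectory of Eq.~(\ref{eq:u}) the elements $-N/2<i<0$ eventually stop firing. Then
\begin{equation}
\sigma\,[p+(1-p)a]\ge\frac{\epsilon\ell}{c},\qquad p=\frac{R+2}{2R+1}.
\label{eq:onset}
\end{equation}
For a bounded solution of Eq.~(\ref{eq:sc}) with a silent semi-ring, the same bound holds with $p=1/2$.
\end{proposition}

\begin{proof}
Let bars denote averages over $[0,t]$, and let $f_i$ be the number of spikes of element $i$ divided by $t$. Integrating the equation of motion gives $\bar v_i=\bar h_i+cf_i+O(1/t)$, and $f_i\le1/\ell+1/t$. Put $V=\max_i\bar v_i$. Then $\bar h_i\le aV$, so up to errors $O(1/t)$,
\[
V\le(1+\sigma)c/\ell,\qquad \bar v_i\le aV\quad\text{for silent }i .
\]
Element $-1$ is silent, and so are $R-1$ of its $2R+1$ neighbors. Hence $\epsilon\le\bar v_{-1}\le a[p+(1-p)a]V+O(1/t)$. Letting $t\to\infty$ gives Eq.~(\ref{eq:onset}). In the continuum, apply the same inequalities to $\epsilon+w$ at $y=0$, where half of the window is silent.
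\end{proof}

For $\epsilon=0.02$ and $R\ge100$, Eq.~(\ref{eq:onset}) excludes a silent semi-ring for all $\sigma\le0.14$, whatever the initial condition. For small $\epsilon$ it matches Corollary \ref{cor:range}(ii). Let $\sigma_c$ be the infimum of the couplings at which Eq.~(\ref{eq:sc}) has a solution with a silent semi-ring. Then, for every fixed $r<1/3$,
\begin{equation}
\sigma_c=(2+o(1))\,\epsilon\ln(1/\epsilon)\qquad(\epsilon\to0).
\label{eq:sigmac}
\end{equation}

\subsection{Variation of the system size}
\label{sec:size}

Fix a solution given by Theorem \ref{th:split}, and let $N\to\infty$ with $R/N\to r$. Put $y_j=j/(rN)$, $z_j=z(y_j)$ and $h_j^*=\epsilon-z_j$. The network is prepared as follows. Elements with $z_j>0$ start at independent, uniformly distributed moments of their cycles under the constant inputs $h_j^*$. Elements with $z_j<0$ start at $v_j=h_j^*$. The at most two elements with $z_j=0$ start anywhere.

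\begin{theorem}
\label{th:finite}
Fix $t_*>0$ and $z_*>0$. With probability tending to one as $N\to\infty$, the following holds during $[0,t_*]$. No element with $z_j\le-z_*$ fires. Every element with $z_j\ge z_*$ fires $\omega(y_j)t_*/2\pi$ times, up to an error smaller than two. In particular, the closed semi-ring $-N/2\le j\le0$ stays silent.
\end{theorem}

\begin{proof}
Put $E(t)=\int_0^t\max_i|h_i-h_i^*|\,dt'$. Let $\tilde v_j(t)$ be the motion of element $j$ under the constant input $h_j^*$, and put $\tilde v_j=\epsilon$ if $z_j=0$.

If $z_j<0$, then $|v_j-h_j^*|\le E$ until the first spike of $j$. No spike can occur while $E<|z_j|$.

If $z_j>0$, define the phase $\theta_j=\ln[(1-h_j^*)/(v_j-h_j^*)]$. Continue it through each reset by adding the period $\ln(1+c/z_j)\ge\ell$. Then
\begin{equation}
|\dot\theta_j-1|=\frac{|h_j-h_j^*|}{v_j-h_j^*}\le\frac{|h_j-h_j^*|}{z_j},
\qquad
|\theta_j(t)-\theta_j(0)-t|\le\frac{E(t)}{z_j}.
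\label{eq:phase}
\end{equation}
It is therefore enough to show that $E\to0$ in probability at every fixed time.

For $z_j>0$ put $X_j(t,s)=\sup_{|t'|\le s/z_j}|\tilde v_j(t+t')-\tilde v_j(t)|$, with $\tilde v_j$ extended periodically. For $z_j<0$ put $X_j=\min\{1,s/|z_j|\}$, and for $z_j=0$ put $X_j=1$. These variables are independent and lie in $[0,1]$. Between jumps $\tilde v_j$ has slope at most one in absolute value, and it jumps once per period. Since its phase is uniform, $\mathbb E X_j\le C\min\{1,s/|z_j|\}$. The function $z$ has only two zeros, both simple. So for $s\le1/3$, the average of $\mathbb EX_j$ over the neighbors of any element is at most $Cs\ln(1/s)+o(1)$. By Eq.~(\ref{eq:sc}) and the continuity of $w$, we also have $a(W\,\mathbb E\tilde v)_i=h_i^*+o(1)$, uniformly in $i$ and $t$.

Fix a small $\nu>0$. Consider the finitely many grid points $t',s\in\nu\mathbb Z$ with $t'$ in the time interval and $0<s\le1/3$. By Hoeffding's inequality \cite{hoeffding}, an average of $D$ independent variables in $[0,1]$ differs from its mean by more than $\nu$ with probability at most $2e^{-2D\nu^2}$. Hence, with probability tending to one, all neighbor averages of $X_j(t',s)$ and $\tilde v_j(t')$ are within $\nu$ of their means.

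Work on this event and put $Y=E+2\nu$. For a time $t$ with $Y(t)\le1/3$, choose grid points with $0\le t-t'<\nu$ and $E(t)+\nu\le s\le Y(t)$. Since $|z_j|\le1$, the estimates above give $|v_j(t)-\tilde v_j(t')|\le X_j(t',s)$ for every $j$. Averaging over neighbors, we find for large $N$
\[
\dot Y\le CY\ln(1/Y)+3\nu\le C'Y\ln(1/Y),\qquad Y(0)=2\nu ,
\]
with $C'$ independent of $\nu$ and $N$. Thus $Y(t)\le(2\nu)^{\exp(-C't)}$ for as long as this bound is below $1/3$. As $\nu$ is arbitrary, $E\to0$ in probability. The last claim follows because $z$ is bounded away from zero on $[-\Lambda,0]$.
\end{proof}

\section{Effects of strong coupling}
\label{sec:strong}

Theorem \ref{th:finite} concerns prepared initial states and finite times. At strong coupling we can remove both restrictions. We return to the original time unit, fix $\epsilon$, $R$ and $N\ge3R+2$, and let $\sigma$ be large. Constants may depend on $\epsilon$, $R$ and $N$.

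The vectors $\cos(2\pi kj/N)$ and $\sin(2\pi kj/N)$ are eigenvectors of $W$. Their eigenvalues are $\lambda_k$ and $-\lambda_k$ respectively, where $\lambda_0=1$ and
\[
\lambda_k=\frac{\sin(\pi kD/N)}{D\sin(\pi k/N)} .
\]
We need the inequality
\begin{equation}
|\lambda_k|<\lambda_1<1\qquad(2\le k\le N/2).
\label{eq:gap}
\end{equation}
To see it, put $d=\min\{D,N-D\}\ge2$ and $U(x)=\sin(dx)/\sin x$, so that $D|\lambda_k|=|U(\pi k/N)|$. On $(0,\pi/d]$ the function $U$ decreases strictly from $d$ to $0$, because $x\cot x$ decreases on $(0,\pi)$. On $[\pi/d,\pi/2]$ we have $|U|\le1/\sin(\pi/d)<U(\pi/2d)\le U(\pi/N)$.

Let $P$ be the orthogonal projection onto the span of those sine vectors, $1\le k<N/2$, for which $\lambda_k$ takes its least value $\lambda_{\min}$. These are the slowest odd modes. Define
\[
\alpha(\xi)=\sum_j\xi_j\cos\frac{2\pi j}N,\qquad \beta(\xi)=(P\xi)_{R+1},
\]
and
\[
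S=\{0\}\cup\{R+1,\dots,n\},\qquad n=\Big\lfloor\frac{N-R}2\Big\rfloor .
\]
Write $\alpha_S$ and $\beta_S$ for the values of $\alpha$ and $\beta$ on the indicator vector $\mathbf 1_S$. A \emph{volley} $S$ is a sequence of spikes of $0,R+1,\dots,n$, in this order, with no other spike in between. Images of a volley under the symmetries are defined in the same way.

\subsection{Periodic attractors}

\begin{theorem}
\label{th:strong}
Assume $\alpha_S<0$ and $\beta_S\ne0$. For all sufficiently large $\sigma$ the following holds.

(i) If $\beta_S<0$, there is an asymptotically stable periodic orbit whose spikes are the volleys $S,S,S,\dots$. No element with $-N/2\le i<0$ ever fires on this orbit.

(ii) If $\beta_S>0$, there is an asymptotically stable periodic orbit whose spikes are the volleys $S,\rho S,S,\rho S,\dots$.

In both cases the time between volleys tends to $\ln[1+c|S|/(N\epsilon)]$ as $\sigma\to\infty$, and their duration is exponentially small in $\sigma$.

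Let the initial potentials be independent and uniform on $[u_0,u_{\rm th})$. With probability tending to one as $\sigma\to\infty$, the entire spike sequence is the one above or its image under $\rho$, $\tau$ or $\rho\tau$, and the trajectory converges exponentially to the corresponding orbit. Each of the four spike sequences has limiting probability $1/4$.
\end{theorem}

The mechanism has two parts. Between volleys the potentials almost equalize, and the slowest Fourier modes decide the order in which they approach the threshold. Within a volley each spike blocks all neighbors of the firing element, so the volley is a greedily chosen maximal independent set. Reduction to slow Laplacian modes at strong electrical coupling is a known idea \cite{medvedev}, as is the link between lateral inhibition and maximal independent sets \cite{afek}.

For $\kappa>0$, let $K_\kappa$ be the set of $\xi\in[\epsilon,1]^N$ such that
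\[
\max\{\xi_i,(W\xi)_i\}\ge\epsilon+\kappa\ \ \text{for all }i,\qquad
\alpha(\xi)\le-\kappa,\qquad\beta(\xi)\le-\kappa .
\]
Resets are applied only at times $t>0$. Let $\bar\xi$ be the mean of $\xi$, and put
\[
T=\ln(\bar\xi/\epsilon),\qquad \Delta=e^{-\sigma(1-\lambda_1)T}.
\]
On $K_\kappa$ we have $\bar\xi\ge\epsilon+\kappa/N$, so $\Delta$ is exponentially small in $\sigma$.

\begin{lemma}
\label{lem:volley}
Fix $\kappa>0$. For large $\sigma$, the first spikes of the trajectory starting from any $\xi\in K_\kappa$ form a volley $S$, at times $T+O(\Delta)$. The state $\Phi(\xi)$ just after the volley is a $C^1$ function of $\xi$, and uniformly on $K_\kappa$,
\[
\Phi(\xi)=\epsilon\mathbf 1+c\mathbf 1_S+O(\sigma\Delta),\qquad
\|\Phi'(\xi)\|=O(\sigma^{|S|}\Delta).
\]
\end{lemma}

\begin{proof}
Put $M=(1+\sigma)I-\sigma W$. The motion without resets is $\xi(t)=e^{-tM}\xi=e^{-t}e^{\sigma t(W-I)}\xi$.

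\emph{Step 1: no early spikes.} The matrices $e^{s(W-I)}=e^{-s}\sum_ks^kW^k/k!$ are stochastic. Keeping the terms $k=0,1$ gives $(e^{s(W-I)}\xi)_i\ge\epsilon+\kappa s/e$ for $s\le1$. The smallest component does not decrease with $s$. Hence
\[
e^t\xi_i(t)\ge\epsilon+(\kappa/e)\min\{\sigma t,1\}.
\]
For large $\sigma$ this exceeds $\epsilon e^t$ on an interval $(0,t_1]$, where $t_1\le T/2$ can be chosen independently of $\sigma$ and $\xi$. For $t_1\le t\le T$, Eq.~(\ref{eq:gap}) gives
\[
e^t[\xi_i(t)-\epsilon]\ge\epsilon(T-t)-Ce^{-\sigma(1-\lambda_1)t}.
\]
The right side is concave in $t$. It is positive at $t_1$, and also at $T-C_1\Delta$ if $C_1$ is a large enough constant. So there is no spike before $T-C_1\Delta$.

\emph{Step 2: rules of the volley.} On the interval $|t-T|\le C_1\Delta$, Eq.~(\ref{eq:gap}) gives
\begin{equation}
\xi_i(t)=\epsilon\,(T_i-t+1)+o(\Delta),\qquad
T_i=T+\Delta\,\frac{2\alpha(\xi)}{N\bar\xi}\cos\frac{2\pi i}N .
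\label{eq:Ti}
\end{equation}
Enlarge $C_1$ so that all $T_i$ lie well inside this interval. As $\alpha(\xi)\le-\kappa$, the times $T_i$ increase with $|i|\in\{0,\dots,N/2\}$, with gaps bounded below by a constant times $\Delta$.

Each element fires at most once in the interval. A spike of $j$ at time $t'$ adds $c\,e^{-(t-t')M}e_j$ to the solution, where $e_j$ is the $j$th unit vector. Also $e^{-sM}=I-sM+O(\sigma^2s^2)$. So elements that have fired are at $1+O(\sigma\Delta)$, and the others are at $\epsilon+O(\sigma\Delta)$. If $i$ has not fired but $q_i$ of its neighbors have, then
\begin{equation}
\dot v_i=-\epsilon+\frac{\sigma c\,q_i}{D}+O(\sigma^2\Delta).
\label{eq:block}
\end{equation}
For $q_i\ge1$ this is positive, and $i$ is \emph{blocked} for the rest of the interval. While $q_i=0$, we have $v_i=\xi_i(t)+O(\sigma^2\Delta^2)$. An element that is not blocked first therefore fires at time $T_i+o(\Delta)$.

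\emph{Step 3: order of the spikes.} Element $0$ fires first and blocks all $i$ with $1\le|i|\le R$. The next candidates are $R+1$ and $-R-1$, which are neighbors. The spike of $0$ affects them equally. Until one of them fires, therefore,
\[
v_{R+1}-v_{-R-1}=2e^{-t}e^{-\sigma(1+\lambda_{\min})t}\,[\beta(\xi)+o(1)]<0 .
\]
So $R+1$ fires strictly first and blocks $-R-1$.

Suppose that exactly $0,R+1,\dots,i-1$ have fired, where $R+2\le i\le n$, and that all other $j$ with $|j|<i$ are blocked. For each fired $j$,
\[
R+1\le i+j\le2n-1\le N-R-1,
\]
so $i$ is not blocked. Its mirror image $-i$ is a neighbor of $i-1$ and is blocked. Hence $i$ fires next. By induction the volley continues up to $n$.

The neighbors of $\{R+1,\dots,n\}$ are $N-n-R,\dots,N-1$, and $N-n-R\le n+1$. Thus every element outside $S$ is now blocked. This proves the claims on the spikes and on $\Phi(\xi)$.

\emph{Step 4: the derivative.} The order of the spikes is the same for all $\xi\in K_\kappa$. Each crossing of the threshold is transversal by Eq.~(\ref{eq:block}). So $\Phi$ is a composition of $|S|$ maps of class $C^1$, each of which follows the flow until some $j$ fires and then resets $j$. The derivative of such a map is
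\[
\Big(I-\frac{\dot v\,e_j^{\top}}{\dot v_j}\Big)e^{-tM},
\]
where $t$ is the flight time and $\dot v$ is the velocity just before the spike. Since $\dot v=O(\sigma)$ and $\dot v_j=-\epsilon+o(1)$, each factor is $O(\sigma)$.

For the first factor we have $e^{-tM}=e^{-t}\mathbf 1\mathbf 1^{\top}/N+O(\Delta)$ and $\dot v=-\epsilon\mathbf 1+O(\sigma\Delta)$. The matrix in parentheses is then bounded and maps $\mathbf 1$ to a vector of size $O(\sigma\Delta)$. So the first factor is $O(\sigma\Delta)$, and the bound on $\Phi'$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strong}]
Put $\xi^S=\epsilon\mathbf 1+c\mathbf 1_S$. Every element belongs to $S$ or has a neighbor in $S$, so $\max\{\xi^S_i,(W\xi^S)_i\}\ge\epsilon+c/D$. Moreover, $\alpha(\xi^S)=c\alpha_S$ and $\beta(\xi^S)=c\beta_S$.

Let $\beta_S<0$. There is a closed convex neighborhood $B$ of $\xi^S$ in $[\epsilon,1]^N$, independent of $\sigma$, that lies in some $K_\kappa$. By Lemma \ref{lem:volley}, for large $\sigma$ the map $\Phi$ sends $B$ into itself and is a contraction. Its fixed point gives the orbit in (i). Every trajectory entering $B$ has only volleys $S$ afterwards and converges to this orbit exponentially.

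Let $\beta_S>0$. The reflection $\rho$ preserves $\alpha$ and reverses $\beta$. The same argument applies to $\rho\circ\Phi$ on a neighborhood $B$ of $\rho\xi^S$. Its fixed point satisfies $\Phi(\xi)=\rho\xi$, which gives (ii) by symmetry. In both cases the limiting time between volleys is the value of $T$ at $\xi^S$.

Finally, $\tau$ reverses $\alpha$, and $\beta$ is not the zero functional. Outside the three hyperplanes $\alpha(\xi)=0$, $\beta(\xi)=0$ and $\beta(\tau\xi)=0$, each $\xi\in(\epsilon,1]^N$ has exactly one image under $\{1,\rho,\tau,\rho\tau\}$ in $\bigcup_\kappa K_\kappa$. Hence the probability of $K_\kappa$ tends to $1/4$ as $\kappa\to0$, and the same holds for its three disjoint images. For fixed $\kappa$ and large $\sigma$, the lemma shows that $\Phi(K_\kappa)$ lies in $B$ in case (i) and in $\rho B$ in case (ii). This completes the proof.
\end{proof}

\subsection{Variation of the coupling range}

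For large rings the two signs in Theorem \ref{th:strong} can be found explicitly.

\begin{corollary}
\label{cor:parity}
Let $0<r<1/3$. Suppose that $\sin(2\pi kr)/k$ attains its minimum over the positive integers at a unique $k$, and that $kr\ne2/3$. Let $R/N\to r$. For all large $N$, Theorem \ref{th:strong} applies, and $|S|/N\to(1-3r)/2$. The silent semi-ring of case (i) occurs if and only if
\[
k\ \text{is even}\qquad\text{and}\qquad kr>2/3 .
\]
Otherwise the semi-rings alternate as in case (ii).
\end{corollary}

\begin{proof}
The size of $S$ follows from its definition. By Riemann sums,
\[
\frac{\alpha_S}N\to\frac{\sin\pi r-\sin2\pi r}{2\pi},
\]
which is negative for $0<r<1/3$. For each fixed $j$ we have $\lambda_j\to\sin(2\pi jr)/(2\pi jr)$, and $|\lambda_j|\le N/(2jD)$ for all $1\le j\le N/2$. So for large $N$, the projection $P$ is onto the single sine vector of index $k$. With $x=2\pi kr$,
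\[
\beta_S=\frac2N\sin\frac{2\pi k(R+1)}N\sum_{j=R+1}^n\sin\frac{2\pi kj}N
\ \longrightarrow\ \frac{\sin x}{\pi k}\Big[\cos x-(-1)^k\cos\frac x2\Big].
\]

We claim that $\pi<x<2\pi$. The points $2\pi jr$ have spacing below $2\pi/3$, so one of them lies in $[3.53,5.63]$. The function $\sin s+s/(3\pi)$ is convex on this interval and negative at both ends, so $\sin s/s<-1/(3\pi)$ there. For positive $s$ outside $(\pi,2\pi)$ we have $\sin s/s\ge-1/(3\pi)$. This proves the claim, and so $\sin x<0$.

For odd $k$ the bracket equals $2\cos(3x/4)\cos(x/4)<0$, so $\beta_S>0$. For even $k$ it equals $-2\sin(3x/4)\sin(x/4)$, which is positive exactly when $x>4\pi/3$, that is, when $kr>2/3$.
\end{proof}

Let $x_*\approx4.49$ be the minimum point of $\sin x/x$. Near $r=x_*/(2\pi k)$, for any $k\ge3$, the minimizing integer is $k$ and $kr\approx0.715$. Silent and alternating states therefore both occur on infinitely many intervals of $r$.

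As an example, take $N=1000$ and $R=200$. Then $\lambda_1,\lambda_2,\lambda_5>0$, $\lambda_3\approx-0.158$, $\lambda_4\approx-0.188$, and $|\lambda_j|<0.14$ for $j\ge6$. So $k=4$, and summing the trigonometric series gives $\alpha_S<0$ and $\beta_S<0$. For large $\sigma$ and with high probability, the only elements that ever fire are $0$ and $201,\dots,400$, up to symmetry.

The arc shrinks to a point at $r=1/3$. This value lies in the interval $0.30\le r\le0.35$ in which the splitting was lost in Ref.~\cite{source}. That observation was made at $\sigma=0.4$, where Theorem \ref{th:strong} does not apply, so the agreement is only suggestive.

\section{Conclusions}

We have proved that a ring of identical LIF elements with reflecting connectivity has states with one silent semi-ring. At moderate coupling, including the working point $\sigma=0.4$ of Ref.~\cite{source}, the stationary state has a single active arc with a continuum of mean phase velocities. For $r\le1/4$ its profile has two maxima and a dip. Large finite networks prepared in this state follow it for any given time. The onset of the splitting is asymptotically $2\epsilon\ln(1/\epsilon)$, and the lower bound behind this formula applies to every trajectory of a finite network. At strong coupling the arc fires in coherent volleys. In the intervals of $r$ given by Corollary \ref{cor:parity}, the silence of one semi-ring is then permanent, stable, and reached from random initial conditions. In the remaining intervals the two halves alternate.

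Several questions remain open. We have not proved that the stationary state of Theorem \ref{th:split} is stable for infinite time, or that uniformly random initial conditions select it. The values $\sigma=0.5$ and $0.7$ simulated in Ref.~\cite{source} violate condition (a) of Eq.~(\ref{eq:cond}) and are not covered. The coupling needed in Theorem \ref{th:strong} depends on $N$, and we have not estimated it. We have also left out the refractory period, which in simulations divides the active arc into several stripes.

\begin{thebibliography}{99}
\bibitem{kuramoto} Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. \textbf{5}, 380 (2002).
\bibitem{abrams} D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. \textbf{93}, 174102 (2004).
\bibitem{rattenborg} N. C. Rattenborg, C. J. Amlaner, and S. L. Lima, Neurosci. Biobehav. Rev. \textbf{24}, 817 (2000).
\bibitem{source} N. D. Tsigkri-DeSmedt, J. Hizanidis, E. Sch\"oll, P. H\"ovel, and A. Provata, \emph{Chimeras in leaky integrate-and-fire neural networks: effects of reflecting connectivities}, Eur. Phys. J. B \textbf{90}, 139 (2017); arXiv:1610.09415.
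\bibitem{diagonal} N. D. Tsigkri-DeSmedt \emph{et al.}, \emph{Synchronization patterns in LIF neural networks: merging nonlocal and diagonal connectivity}, arXiv:1807.11843.
\bibitem{multiplex} \emph{The effect of intra- and inter-ring couplings in leaky integrate-and-fire multiplex networks}, arXiv:2310.07549.
\bibitem{provata} A. Provata, J. Hizanidis, K. Anesiadis, and O. E. Omel'chenko, \emph{Mechanisms for bump state localization in two-dimensional networks of leaky integrate-and-fire neurons}, arXiv:2410.14256.
\bibitem{avitabile} D. Avitabile, J. L. Davis, and K. C. A. Wedgwood, \emph{Bump attractors and waves in networks of leaky integrate-and-fire neurons}, SIAM Rev. \textbf{65}, 147 (2023).
\bibitem{laing} O. E. Omel'chenko and C. R. Laing, \emph{Activity patterns in ring networks of quadratic integrate-and-fire neurons with synaptic and gap junction coupling}, arXiv:2406.01881.
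\bibitem{chow} C. C. Chow and N. Kopell, Neural Comput. \textbf{12}, 1643 (2000).
\bibitem{lewis} T. J. Lewis and J. Rinzel, J. Comput. Neurosci. \textbf{14}, 283 (2003).
\bibitem{kishimoto} K. Kishimoto and S. Amari, J. Math. Biol. \textbf{7}, 303 (1979).
\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\bibitem{medvedev} G. S. Medvedev and S. Zhuravytska, \emph{The geometry of spontaneous spiking in neuronal networks}, arXiv:1105.2801.
\bibitem{afek} Y. Afek, N. Alon, O. Barad, E. Hornstein, N. Barkai, and Z. Bar-Joseph, Science \textbf{331}, 183 (2011).
\end{thebibliography}

\end{document}
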